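\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\bp}{\mathbb P}
\newcommand{\bt}{\mathbb T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}

\title{Interpolation Problems: The Growth of Veronese Counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
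Let $N=\binom{n+d}{n}$. We show that for fixed $n\ge 2$, the number of $d$-uple Veronese $n$-folds through $N+n+1$ general points of $\bp^{N-1}$ is $N!\,(\kappa_n+o(1))^N$ as $d\to\infty$, for a constant $\kappa_n>0$.
\end{abstract}

\maketitle

\section{Introduction}

Five general points of the plane lie on exactly one conic, and $d+3$ general points of $\bp^d$ lie on exactly one rational normal curve. These classical facts settle the one dimensional case of a problem which makes sense in every dimension.

Put $N=\binom{n+d}{n}$. A \emph{$d$-uple Veronese $n$-fold} is the image in $\bp^{N-1}$ of $\bp^n$ under any basis of the forms of degree $d$. Such varieties depend on $N^2-(n+1)^2$ parameters, and containing a point imposes $N-n-1$ conditions. Hence finitely many of them contain $N+n+1$ general points. We denote this number by $\nu(n,d)$, so that $\nu(1,d)=1$. Landesman and Patel asked whether $\nu(n,d)$ is always positive, and how large it is \cite[Questions 6 and 7]{LP}. The second question is also \cite[Problem 1.1]{DP}. We determine the rate of growth of these numbers in every dimension.

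\begin{theorem}\label{thm:main}
Fix $n\ge2$. Then $\nu(n,d)\ge 1$ for all $d\geq 1$, and there is a constant $\kappa_n$ with $0<\kappa_n\le 3\cdot n!$ such that
\[
\nu(n,d)=N!\,\bigl(\kappa_n+o(1)\bigr)^N\qquad\text{as } d\to\infty .
\]
\end{theorem}

In particular $\log\nu(n,d)=N\log N+O(N)$. For surfaces this gives $\log \nu(2,d)\sim d^2\log d$. The uniqueness of the rational normal curve is therefore special to dimension one. In all higher dimensions, the bound given by B\'ezout's theorem is correct up to a factor exponential in $N$. We do not determine the value of $\kappa_n$.

\subsection{Earlier work}

\subsubsection{Curves}
Larson and Vogt solved the interpolation problem for Brill--Noether curves \cite{LV}. On the enumerative side, Di Francesco and Itzykson showed that the number of rational plane curves of degree $d$ through $3d-1$ general points is $(3d-1)!$ up to an exponential factor \cite{DI}; see \cite{Zin} for finer results and conjectures. Theorem \ref{thm:main} has the same shape. The results for curves rest on Kontsevich's recursion, for which no counterpart is known in our setting.

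\subsubsection{Higher dimensional varieties}
Interpolation is known for varieties of minimal degree \cite{Lan}, following work of Eisenbud--Popescu \cite{EP} and Coskun \cite{Cos} on scrolls. Weak interpolation is known for del Pezzo surfaces \cite{LP}. For Veronese varieties, Coble found $\nu(2,2)=4$ \cite{Cob}. Landesman and Patel showed that $\nu(2,3)>0$, and Deopurkar and Patel then computed $\nu(2,3)=4246$ \cite{DP}. Shang proved $\nu(n,2)\ge 2^{n(n-1)}$ for odd $n$ \cite{Sha}. We know of no published lower bound for $\nu(n,d)$ with $n\ge2$ and $d\ge4$.

\subsection{The approach}
As in \cite{Cob,EP,LP}, we begin with association, which turns the problem into a square system of equations on $\bp^n$. We then degenerate this system twice. First, a small proportion of the points moves onto the faces of the coordinate simplex, leaving a system with an adjustable right hand side. Second, we adjust the right hand side so that most of the remaining points collapse into clusters, each of which solves a Veronese problem of smaller degree. Any point may join any cluster, and this freedom produces the factorial.

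The monomial degenerations we use are in the tradition of \cite{Dra,Dum}. The proof of Lemma \ref{lem:complete} is a form of the Horace method \cite{Hir}.

\subsection{Main results of this paper}
Write $N_d=\binom{n+d}{n}$. Our substitute for Kontsevich's recursion is the following inequality.

\begin{theorem}\label{thm:recursion}
Fix $n,\rho\ge2$ and let $T=\rho^n$. For all sufficiently large $d$, with $f=d-n-2$, there are integers $r_1,\dots,r_T$ satisfying
\begin{equation}\label{eq:r}
f/\rho-n-1<r_c\le f/\rho,\qquad r_1=\lfloor f/\rho\rfloor,\qquad \sum_{c=1}^T N_{r_c}=N_f,
\end{equation}
such that
\[
\frac{\nu(n,d)}{(N_f+T)!}\ \ge\ \prod_{c=1}^T\frac{\nu(n,r_c)}{(N_{r_c}+1)!}.
\]
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:recursion}, granting the later sections]
Theorem \ref{thm:recursion} follows from Proposition \ref{prop:peel} and Theorem \ref{thm:clusters} with $e=d-n-1$. In Theorem \ref{thm:main}, positivity is trivial for $d=1$ and is part of Proposition \ref{prop:peel} for $d\geq2$. Proposition \ref{prop:limit} deduces from Theorem \ref{thm:recursion} that $\kappa_n$ exists and is positive. The upper bound is Corollary \ref{cor:bezout}.
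\end{proof}

\subsection{Organization of the paper}
Section \ref{sec:association} sets up the equations, and Section \ref{sec:peel} carries out the first degeneration. Section \ref{sec:anchors} proves the transversality statement needed for the second degeneration, which is the subject of Section \ref{sec:clusters}. We pass to the limit in Section \ref{sec:limit} and list open problems in Section \ref{sec:questions}. The appendix contains a lemma on fat points.

\subsection{Notation and conventions}
We work over $\C$. Let $V_d$ be the space of forms of degree $d$ in $x_0,\dots,x_n$, and let $\Delta_d\subset\mathbb Z^{n+1}$ be the set of exponents of its monomials. Coordinates are indexed by $\mathbb Z/(n+1)$, and $\eps_0,\dots,\eps_n$ is the standard basis. We write $\Lambda_j\subset \bp^n$ for the $j$th coordinate hyperplane and $\bt$ for the complement of these hyperplanes. Derivatives and Taylor coefficients at points of $\bt$ are taken in the chart where the $0$th coordinate is $1$. A set of $N_d$ points is \emph{unisolvent} if evaluation at these points gives a basis of $V_d^*$.

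\section{Association}\label{sec:association}

Fix $e\ge0$ and Laurent monomials $m_0,\dots,m_n$ of degree zero. Given vectors $q_1,\dots,q_{N_e}\in\C^{n+1}$ and functionals $F_j\in(m_jV_e)^*$, consider the system
\begin{equation}\label{eq:system}
\sum_{i=1}^{N_e}\lambda_i\,q_{ij}\,f(x_i)=F_j(f)\qquad(f\in m_jV_e,\quad 0\le j\le n).
\end{equation}
The unknowns are scalars $\lambda_i\in\C^*$ and points $x_i\in\bp^n$, which must lie in $\bt$ unless all $m_j=1$. A change in the homogeneous coordinates of $x_i$ is absorbed by $\lambda_i$. There are $(n+1)N_e$ equations and as many unknowns.

\begin{definition}
A solution of \eqref{eq:system} is \emph{good} if the points $x_i$ are unisolvent and the Jacobian of the system is invertible there.
\end{definition}

We use two principles throughout.
\begin{enumerate}
\item[(P1)] Good solutions persist under small changes of $(q,F)$. So in an irreducible family of systems, the general member has at least as many good solutions as any other.
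\item[(P2)] On the locus where $x$ is unisolvent, \eqref{eq:system} expresses $q$ as a regular function of $(x,\lambda,F)$. The spaces of $q$ and of $(x,\lambda)$ have equal dimension. So if $F$ ranges over an irreducible variety and $(q,F)$ is general, then every unisolvent solution is good, and $(x,\lambda,F)$ avoids any proper closed subset chosen in advance.
\end{enumerate}

The \emph{Veronese system} of degree $d$ is \eqref{eq:system} with $e=d$, with all $m_j=1$, and with $F_j=\ev_{\eps_j}$.

\begin{proposition}\label{prop:gale}
For $d\geq 2$ and general $q$, the Veronese system has $d^n\nu(n,d)$ good solutions.
\end{proposition}

\begin{proof}
Let $N=N_d$. Represent $N+n+1$ general points by a basis $p_1,\dots,p_N$ of $\C^N$ and the vectors $p_j'=\sum_iq_{ij}p_i$ for $0\le j\le n$. A good solution defines an isomorphism $\phi\colon V_d^*\to\C^N$ by $\phi(\lambda_i\ev_{x_i})=p_i$. The equations say that $\phi(\ev_{\eps_j})=p'_j$. So $x\mapsto[\phi(\ev_x)]$ parametrizes a Veronese variety through all the points.

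Conversely, the Veronese varieties with $N+n+1$ marked points form an irreducible variety of dimension $(N-1)(N+n+1)$. Hence on any Veronese variety through our points, those points are in general position. In particular it has a parametrization $\phi$ with $\phi(\ev_{\eps_j})=p'_j$. This gives a unisolvent solution, which is good by (P2). The choice of $\phi$ is unique up to multiplying the coordinates on $\C^{n+1}$ by $d$th roots of unity, and scalar matrices act trivially. This leaves $d^n$ choices.
\end{proof}

\begin{corollary}\label{cor:bezout}
We have $\nu(n,d)\le d^{nN}\le(3\cdot n!)^N N!$, where $N=N_d$.
\end{corollary}

\begin{proof}
Write $\lambda_i\ev_{x_i}=\ev_{z_i}$ with $z_i\in\C^{n+1}$. There are $d$ choices for each $z_i$. The Veronese system becomes $(n+1)N$ equations of degree $d$ in the $z_i$, so $d^N\nu(n,d)\le d^{(n+1)N}$ by B\'ezout's theorem. Finally, $d^n\le n!\,N$ and $N^N\le3^NN!$.
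\end{proof}

\section{Moving points to the coordinate simplex}\label{sec:peel}

\subsection{The twisted system}
From now on, $m_j=x_{j+1}/x_j$. Its exponent is $\delta_j=\eps_{j+1}-\eps_j$. Call $F=(F_0,\dots,F_n)$ \emph{polar} if each $F_j$ vanishes on the subspace $m_jx_jV_{e-1}$ of $m_jV_e$.

\begin{definition}
The \emph{twisted system} of degree $e$ is \eqref{eq:system} with these $m_j$ and with polar $F$. We write $\tau(n,e)$ for its number of good solutions when $q$ and the polar $F$ are general.
\end{definition}

In terms of monomials, the twisted system reads
\begin{equation}\label{eq:twisted}
\sum_i\lambda_iq_{ij}\,x_i^{p+\delta_j}=F_{j,p}\qquad(p\in\Delta_e,\quad 0\le j\le n),
\end{equation}
where $F_{j,p}=0$ whenever $p_j>0$.

\begin{lemma}\label{lem:twisted}
We have $\tau(n,e)\ge1$ for all $n\ge1$ and $e\ge0$.
\end{lemma}

\begin{proof}
Index the points by $i\in\Delta_e$. With $t$ a small parameter and $z_i\in\bt$ as new unknowns, put
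\[
x_{ik}=t^{-2i_k}z_{ik},\qquad q_{ij}=(-1)^{i_j}\,t^{\|i\|^2+i\cdot\delta_j},\qquad F_{j,p}=t^{-\|p\|^2-p\cdot\delta_j}\ \text{ if }p_j=0 .
\]
Multiply equation $(j,p)$ of \eqref{eq:twisted} by $t^{\|p\|^2+p\cdot\delta_j}$. The term $i=p+w$ then carries $t$ to the power $\|w\|^2-w\cdot\delta_j$. Since $w$ is an integer vector with sum zero, this power is nonnegative, and it vanishes only for $w=0$ and $w=\delta_j$. So at $t=0$ the equation is
\[
\lambda_pz_p^{p+\delta_j}=\begin{cases}\lambda_{p+\delta_j}z_{p+\delta_j}^{p+\delta_j}&\text{if }p_j>0,\\ 1&\text{if }p_j=0.\end{cases}
\]
These equations are solved by $\lambda_p=z_{pk}=1$.

A tangent vector at this solution amounts to a collection of affine functions $L_p$ on the hyperplane $\sum u_k=e$, namely the variations of $u\mapsto\log(\lambda_pz_p^u)$. Put $h(p)=L_p(p)$ for $p\in\Delta_e$, and extend $h$ by zero. The vector is in the kernel of the Jacobian exactly when $L_p(p+\delta_j)=h(p+\delta_j)$ for all $p\in\Delta_e$ and all $j$. Because $\sum_j\delta_j=0$, this makes $h(p)$ the average of the values $h(p+\delta_j)$. The maximum principle gives $h=0$. Then $L_p$ vanishes at the $n+1$ affinely independent points $p+\delta_j$, so $L_p=0$. Thus the Jacobian is invertible, and the solution persists for small $t$.

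Finally, $x_i^u=t^{\|i-u\|^2-\|i\|^2-\|u\|^2}z_i^u$. After rescaling rows and columns, the matrix $(x_i^u)_{i,u\in\Delta_e}$ tends to the identity. The points are therefore unisolvent, and (P1) applies.
\end{proof}

\subsection{From the Veronese system to the twisted system}

\begin{proposition}\label{prop:peel}
Let $n,d\ge2$. Then $\nu(n,d)\ge1$. If $d\ge n+1$, then $\nu(n,d)\ge\tau(n,d-n-1)$.
\end{proposition}

\begin{proof}
Index the points of the Veronese system by $i\in\Delta_d$. For a nonempty set $S\subset\mathbb Z/(n+1)$, let $G_S$ be the set of $i\in \Delta_d$ with support $S$. Let $\dist_S(k)$ be the least $a\ge0$ with $k+a\in S$. Put $M=n+2$. For $i\in G_S$, set
\[
x_{ik}=t^{M\dist_S(k)}z_{ik},\qquad q_{ij}=t^{M(n-\dist_S(j+1))+|S\cup\{j\}|-1}\,c_{ij}.
\]
The $c_{ij}$ are constants to be chosen. The unknowns are $\lambda_i$ and $z_i\in\C^{n+1}$, normalized by $z_{ik}=1$ for one $k\in S$. As $t\to0$, the point $x_i$ tends to the face of the coordinate simplex indexed by $S$.

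\emph{The limit equations.} Consider the equation indexed by $j$ and a monomial $x^u$. Let $a=\dist_{\supp u}(j+1)$, $k=j+1+a$, and $p=u-\eps_k+\eps_j$. Divide the equation by $t^{M(n-a)-1}$. The terms with $i\in G_S$ then carry $t$ to the power
\[
M\bigl(a-\dist_S(j+1)\bigr)+|S\cup\{j\}|+M\sum_l u_l\dist_S(l).
\]
If $\dist_S(j+1)<a$, this exceeds $M$. Otherwise $\dist_S(k)=\dist_S(j+1)-a$, and the power equals
\[
|S\cup\{j\}|+M\sum_l(u-\eps_k)_l\dist_S(l).
\]
So the least power is $|\supp p|$, and it occurs exactly when $\supp(u-\eps_k)\subset S\subset\supp p$.

The assignment $(u,j)\mapsto(p,k)$ is a bijection. Indeed, $j$ is recovered as the last element of $\supp p$ strictly before $k$ in the cyclic order, with $j=k$ when $\supp p=\{k\}$. Divide by the least power and set $t=0$. We obtain one equation for each $S$, each $p\in G_S$ and each $k$:
\begin{equation}\label{eq:limit}
\sum_{i\in G_S}\lambda_ic_{ij}z_i^{p-\eps_j+\eps_k}+\sum_{i\in G_{S\setminus\{j\}}}\lambda_ic_{ij}z_i^{p-\eps_j+\eps_k}=\begin{cases}1&\text{if }S=\{k\},\\0&\text{otherwise.}\end{cases}
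\end{equation}
Here the second sum is present only when $p_j=1$.

\emph{Solving the limit equations.} The system \eqref{eq:limit} is block triangular with respect to inclusion of the sets $S$. We solve it by induction on $|S|\le d$, arranging that the matrix $(z_i^p)_{i,p\in G_S}$ is invertible.

Take first the equations with $k\in S$. Among the unknowns attached to $G_S$, they involve only $\lambda_i$ and the $z_{il}$ with $l\in S$. If $S=\{j\}$, the only such equation is $\lambda_ic_{ij}=1$, and we take $c_{ij}=1$. If $|S|\ge2$, absorb $\prod_{l\in S}z_{il}$ into $\lambda_i$. The equations then form the twisted system of degree $d-|S|$ on the face $\bp^{|S|-1}$, with right hand side given by minus the second sum in \eqref{eq:limit}.

The constants $c_{ij}$ with $i\in G_{S\setminus\{j\}}$ occur only in the equations attached to $S$. By the inductive hypothesis on $G_{S\setminus\{j\}}$, varying them produces every polar right hand side. So we may choose the constants to make this twisted system general. It then has $\tau(|S|-1,d-|S|)$ good solutions, and this number is positive by Lemma \ref{lem:twisted}. For each of these solutions, $(z_i^p)_{i,p\in G_S}$ is invertible.

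Next fix $k\notin S$. The equations for this $k$ are linear in the unknowns $z_{ik}$ with $i\in G_S$. Their matrix $(\lambda_ic_{ij}z_i^{p-\eps_j})_{i,p\in G_S}$ is invertible, so they have a unique solution. This completes the induction.

\emph{Lifting and counting.} All diagonal blocks of the Jacobian are invertible, so each solution persists for small $t$. For $i\in G_S$, the entry $x_i^u$ tends to $0$ unless $\supp u\subset S$. Hence $(x_i^u)$ tends to a block triangular matrix with invertible diagonal blocks, and the lifted solutions are good. Proposition \ref{prop:gale} and (P1) give $\nu(n,d)\ge1$.

If $d\ge n+1$, we have found $\tau(n,d-n-1)$ solutions at $t=0$ which agree on all proper faces. The group of order $d^n$ from Proposition \ref{prop:gale} acts on the solutions for every $t$. Every edge carries a point in its interior, so no nontrivial group element fixes the data on the edges. This gives $d^n\tau(n,d-n-1)$ distinct good solutions, as required.
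\end{proof}

\section{Anchors}\label{sec:anchors}

In this section and the next we fix $n,\rho\ge2$ and put $T=\rho^n$. A quantity is \emph{bounded} if it is bounded in terms of $n$ and $\rho$, and $e$ is assumed large in terms of $n$ and $\rho$.

Apply Lemma \ref{lem:fat} with $f=e-1$. It gives integers $r_c$ and points $O_1,\dots,O_T\in\bt$ such that, if $Z$ is the union of the fat points of multiplicity $r_c+1$ at $O_c$, then $V_{e-1}\to H^0(\mathcal O_Z)$ is an isomorphism. Put
\[
U=H^0(\mathcal I_Z(e)),\qquad N'=\dim U=N_e-N_{e-1}=\binom{e+n-1}{n-1}.
\]
The space $U$ has two properties.
\begin{enumerate}
\item[(U1)] For each $j$ we have $V_e=U\oplus x_jV_{e-1}$. So restriction identifies $U$ with the forms of degree $e$ on $\Lambda_j$.
\item[(U2)] For each $c$, the map $U\to\mathfrak m_{O_c}^{r_c+1}/\mathfrak m_{O_c}^{r_c+2}$ is surjective.
\end{enumerate}
The first holds because $Z$ is disjoint from $\Lambda_j$. For the second, $H^1(\mathcal I_Z(e-1))=0$, so $\mathcal I_Z$ is $e$-regular and $\mathcal I_Z(e)$ is globally generated.

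Let $\cU=U^{n+1}$, with elements $g=(g_0,\dots,g_n)$. Three kinds of functionals on $\cU$ will appear in our Jacobian.
\begin{itemize}
\item For $(x,q)\in\bt\times\C^{n+1}$, let $B(x,q)\subset\cU^*$ be the span of the value and the first derivatives at $x$ of the function $\sum_jq_jm_jg_j$.
\item Let $J_c\subset\cU^*$ be the span of the Taylor coefficients of order $r_c+1$ at $O_c$ of the functions $m_jg_j$. By (U2), its dimension tends to infinity with $e$.
\item Let $v=(v_c)$ lie in $\Theta=\bigoplus_cT_{O_c}\bt$. For $g\in U$, let $h_j^v(g)$ be the unique element of $x_jV_{e-1}$ which has the same $r_c$-jet at $O_c$ as $\partial_{v_c}g$, for every $c$. Define $C(x,q;v)\in\cU^*$ by
\[
C(x,q;v)(g)=\sum_jq_j\,m_j(x)\,h^v_j(g_j)(x).
\]
\end{itemize}

\begin{proposition}\label{prop:anchors}
Let $s=N'-T$. Let $(x_i,q_i,\lambda_i)\in\bt\times\C^{n+1}\times\C$ be general for $1\le i\le s$, and let $M_c\in J_c$ be general. Put $A(v)=\sum_i\lambda_iC(x_i,q_i;v)$. Then
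\[
\cU^*=A(\Theta)+\sum_{c=1}^T\C M_c+\sum_{i=1}^sB(x_i,q_i).
\]
\end{proposition}

Since $nT+T+(n+1)s=\dim\cU$, this asserts that a certain determinant is nonzero. The determinant is polynomial in the $q_i$ and $\lambda_i$, and multilinear in the $M_c$. We call the points $x_1,\dots,x_s$ \emph{anchors}, because they will fix the positions of the clusters. The proof follows three lemmas.

\subsection{Completing a small subspace}
We use the theorem of Alexander and Hirschowitz \cite{AH} in the following form. If $b\ge5$ and $kn\le\binom{b+n-1}{n-1}$, then $k$ general double points of $\bp^{n-1}$ impose $kn$ independent conditions on forms of degree $b$.

\begin{lemma}\label{lem:AH}
Let $P$ be the space of forms of degree $b\ge5$ on $\bp^{n-1}$, and let $P_1\subset P$ have codimension $w$. If $(k+w)n\le\dim P$, then $k$ general double points impose $kn$ independent conditions on $P_1$.
\end{lemma}

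\begin{proof}
Choose $k+w$ general double points. Their spans form a direct sum in $P^*$. The intersection of this sum with $P_1^\perp$ has dimension at most $w$, so it projects injectively to some $w$ of the summands. The sum of the other $k$ summands meets $P_1^\perp$ trivially.
\end{proof}

\begin{lemma}\label{lem:complete}
Let $W\subset\cU^*$ have dimension $(n+1)K$, with $K$ bounded. For $N'-K$ general pairs $(x_i,q_i)$, we have $\cU^*=W\oplus\bigoplus_iB(x_i,q_i)$.
\end{lemma}

\begin{proof}
Rescaling the $n+1$ summands of $\cU$ permutes the spaces $B(x,q)$. So we may replace $W$ by a limit of its translates under this torus, and assume $W=\bigoplus_jW_j$ with $W_j\subset U^*$.

Let $z$ be a general point of $\Lambda_j$, and let $l\ne j$. We claim that the following $n+1$ functionals are limits of elements of a one parameter family of spaces $B(x,q)$:
\begin{equation}\label{eq:block}
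\text{the value and first derivatives at $z$ of }g_j|_{\Lambda_j},\qquad\text{and}\qquad g_l(z).
\end{equation}
Work in an affine chart containing $z$, and let $x$ be obtained from $z$ by changing its $j$th coordinate to $t^2$. Let $o\in\{0,1\}$ be the order of $m_l$ along $\Lambda_j$. Take $q_j=t^2$ and $q_l=t^{1-2o}$, with the other entries of $q$ zero. Put $\Phi=q_jm_jg_j+q_lm_lg_l$. As $t\to 0$, the value of $\Phi$ at $x$ and its derivatives parallel to $\Lambda_j$ tend to those of $x_{j+1}g_j|_{\Lambda_j}$ at $z$. The operator $x_j\partial_j+1$ kills $1/x_j$, so $t^{-1}(x_j\partial_j+1)\Phi$, evaluated at $x$, tends to a nonzero multiple of $g_l(z)$. This proves the claim.

It now suffices to complete $W$ using $N'-K$ sets of the form \eqref{eq:block}. Choose integers $s_j$, as nearly equal as possible, with sum $N'-K$. Put $t_j=N'-\dim W_j-ns_j$. Then $\sum t_j=\sum s_j$, and each $s_j$ and $t_j$ differs from $N'/(n+1)$ by a bounded amount. Take $s_j$ general points on each $\Lambda_j$. Since $n\ge2$, we have $s_j+t_j\le\sum_ls_l$. We can therefore give each point on $\Lambda_j$ a label $l\ne j$ in such a way that the label $l$ is used $t_l$ times.

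The conditions now decouple among the components $g_l$. By (U1) and Lemma \ref{lem:AH}, the $s_l$ double points on $\Lambda_l$ impose independent conditions on $W_l^\perp$, leaving a space of dimension $t_l$. The $t_l$ points labelled $l$ are general on other coordinate hyperplanes. By (U1), no nonzero element of $U$ vanishes on such a hyperplane. So these points cut the remaining space down to zero.
\end{proof}

\subsection{Moving the fat points}

\begin{lemma}\label{lem:rigid}
Let $W\subset\cU^*$ have bounded dimension, and let $0\ne v\in\Theta$. For general $(x,q)$, we have $C(x,q;v)\notin W+B(x,q)$.
\end{lemma}

\begin{proof}
Suppose not, and fix a general $q$. Let $U_1\subset U$ consist of those $g$ which are killed by $W$ when placed in any one summand of $\cU$. It has bounded codimension. By Euler's formula, the $1$-jet of a homogeneous function of degree $e$ at a point of $\bt$ is given by the operators $x_k\partial_k$ for $0\le k\le n$. Solving our linear relation over the function field of $\bp^n$, we find rational functions $A_0,\dots,A_n$ on $\bp^n$ such that the operator $D=\sum_kA_kx_k\partial_k$ satisfies $m_jh_j^v(g)=D(m_jg)$. That is,
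\begin{equation}\label{eq:D}
h_j^v(g)=Dg+(A_{j+1}-A_j)\,g\qquad(g\in U_1,\quad 0\le j\le n).
\end{equation}

The forms $h_j^v(g)$ all have the same restriction to $Z$, so their differences lie in $U$. Subtracting from \eqref{eq:D} its average over $j$ gives $(A_{j+1}-A_j)U_1\subset U$. Hence $(A_k-A_l)U_1\subset U$ for all $k$ and $l$. By (U1), each $A_k-A_l$ is either zero or has order $0$ along every $\Lambda_j$.

Fix $j$. By Euler's formula we may rewrite \eqref{eq:D} as
\[
h^v_j(g)=\sum_k(A_k-A_{j+1})\,x_k\partial_kg+\beta g,
\]
with $\beta$ a rational function independent of $g$. Taking any nonzero $g\in U_1$ shows that $\beta$ has no pole along $\Lambda_j$. On restricting to $\Lambda_j$, the left side and the term $k=j$ vanish. What remains is a linear relation on the $1$-jets of the elements of $U_1|_{\Lambda_j}$. By (U1) and Lemma \ref{lem:AH}, these $1$-jets are arbitrary at a general point of $\Lambda_j$. So for $k\ne j$, the function $A_k-A_{j+1}$ vanishes on $\Lambda_j$, and is therefore zero. Since $j$ is arbitrary and $n\ge2$, all the $A_k$ are equal. Thus $h_0^v(g)=eA_0g$, and
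\[
h_0^v(g)\,g'=h_0^v(g')\,g\qquad(g,g'\in U_1).
\]

Choose $c$ with $v_c\ne0$. Let $\hat g$ denote the term of degree $r_c+1$ in the Taylor expansion of $g$ at $O_c$. Comparing terms of degree $2r_c+1$ gives
\[
(\partial_{v_c}\hat g)\,\hat g'=(\partial_{v_c}\hat g')\,\hat g.
\]
By (U2), the $\hat g$ form a subspace of bounded codimension in the forms of degree $r_c+1$ in $n$ variables. By Lemma \ref{lem:AH}, their gradients at a general $w\in\C^n$ are arbitrary. As $w$ and $v_c$ are linearly independent, $\hat g(w)$ and $\partial_{v_c}\hat g(w)$ are independent functionals of $\hat g$. This contradicts the last identity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:anchors}]
It suffices to find one choice of the data for which the determinant is nonzero. Suppose we have chosen $k$ triples $(x_i,q_i,\lambda_i)$ such that the $B(x_i,q_i)$ have dimension $n+1$ and are independent. Consider the map
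\[
\Theta\oplus\bigoplus_{i\le k}B(x_i,q_i)\longrightarrow\cU^*
\]
given by $\sum_{i\le k}\lambda_iC(x_i,q_i;\,\cdot\,)$ on $\Theta$ and by inclusion on the other summands. Let $W$ be its image.

If the kernel contains a nonzero vector, the component $v\in \Theta$ of that vector is nonzero. Take a general pair $(x,q)$. By Lemma \ref{lem:complete}, applied to a slightly larger space than $W$, the space $B(x,q)$ has dimension $n+1$ and meets $W$ trivially. So adjoining the triple $(x,q,0)$ leaves the kernel unchanged. By Lemma \ref{lem:rigid}, $C(x,q;v)$ is not in the new image $W+B(x,q)$. Hence adjoining $(x,q,\lambda)$ instead, with $\lambda$ general, makes the kernel smaller.

Starting from $k=0$, we reach an injective map with $k\le nT$. Its image has bounded dimension, so we can choose $M_c\in J_c$ which are independent modulo this image. Together with the image they span a space of dimension $(n+1)(T+k)$. Complete it by Lemma \ref{lem:complete}, taking $\lambda_i=0$ for the remaining $s-k$ anchors.
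\end{proof}

\section{Clusters}\label{sec:clusters}

We keep the notation of Section \ref{sec:anchors}.

\begin{theorem}\label{thm:clusters}
For all sufficiently large $e$,
\[
\tau(n,e)\ \ge\ (N_{e-1}+T)!\ \prod_{c=1}^T\frac{\nu(n,r_c)}{(N_{r_c}+1)!}.
\]
\end{theorem}

\subsection{The idea of the proof}
Of the $N_e$ points in the twisted system, we reserve $s=N'-T$ as anchors. The other $N_{e-1}+T$ are divided into clusters of sizes $N_{r_c}+1$, and cluster $c$ shrinks to $O_c$. In the limit a cluster acts as an arbitrary functional on the $r_c$-jets at $O_c$, whatever its vectors $q_i$ are. Hence one right hand side $F$ serves for all divisions into clusters at once. The shape of each cluster is governed by a system which specializes to the Veronese system of degree $r_c$. The positions and sizes of the clusters are controlled by Proposition \ref{prop:anchors}.

\subsection{The equations}
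Put $E=\bigoplus_jm_jV_e$ and $E^0=\bigoplus_jm_jx_jV_{e-1}$. We regard $\cU$ as a subspace of $E$ through $g\mapsto(m_jg_j)_j$. By (U1), $E=E^0\oplus\cU$. The space $\cF$ of polar functionals is the annihilator of $E^0$, so $\cF\cong\cU^*$. For $f\in E$, let $f_\alpha(O)\in\C^{n+1}$ be the vector of Taylor coefficients of multi-index $\alpha$ at $O$. The twisted system says that $\sum_i\lambda_i\langle q_i,f(x_i)\rangle=F(f)$ for all $f\in E$.

Fix the set of anchors, and choose a division of the other indices into clusters. In cluster $c$, relabel the indices in increasing order as $0,\dots,N_{r_c}$, and substitute
\begin{equation}\label{eq:substitution}
x_i=O_c+\sigma_cy_i,\qquad\lambda_i=\sigma_c^{-r_c}\theta_i,\qquad\text{where } y_0=0,\ \theta_0=-1 .
\end{equation}
Here $O_c$ is now an unknown, as are $\sigma_c\in\C$ and the $y_i\in\C^n$ and $\theta_i\in\C^*$ for $i\ge1$. Where $\sigma_c\neq0$, this change of variables is \'etale and at most $r_c$-to-one.

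Define the moments $\mu_{c,\alpha}=\sum_i\theta_iy_i^\alpha q_i\in\C^{n+1}$, with the sum taken over cluster $c$. Introduce further unknowns $\xi_{c,\alpha}\in\C^{n+1}$ for $|\alpha|\le r_c$. When all $\sigma_c$ are nonzero and small, Taylor expansion shows that the twisted system is equivalent to the \emph{local equations}
\begin{equation}\label{eq:local}
\mu_{c,\alpha}=\sigma_c^{r_c-|\alpha|}\,\xi_{c,\alpha}\qquad(|\alpha|\le r_c)
\end{equation}
together with the \emph{global equations}, for $f\in E$,
\begin{equation}\label{eq:global}
\sum_{\text{anchors}}\lambda_i\langle q_i,f(x_i)\rangle+\sum_c\sum_{|\alpha|\le r_c}\langle\xi_{c,\alpha},f_\alpha(O_c)\rangle+\sum_c\sum_{|\alpha|>r_c}\sigma_c^{|\alpha|-r_c}\langle\mu_{c,\alpha},f_\alpha(O_c)\rangle=F(f).
\end{equation}
Both sets of equations are holomorphic across $\sigma=0$.

\subsection{Proof of Theorem \ref{thm:clusters}}

\subsubsection{The global equations at $\sigma=0$}
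Take the $O_c$ as in Section \ref{sec:anchors}, and take general data $(x_i,q_i,\lambda_i)$ for the anchors. The $r_c$-jets at the points $O_c$ give coordinates on $E^0$. So there is a unique $\xi$ for which the left side of \eqref{eq:global}, at $\sigma=0$, vanishes on $E^0$. Let $F^0\in\cF$ be the resulting functional. Neither $\xi$ nor $F^0$ depends on the division into clusters.

For each fixed $c$, the collection $(\xi_{c,\alpha})_{|\alpha|=r_c}$ is general. Indeed, the $j$th entry of $\xi_{c,\alpha}$ is $-\sum_i\lambda_iq_{ij}\ell_{c,\alpha,j}(x_i)$, where the $\ell_{c,\alpha,j}$ form the basis of $m_jx_jV_{e-1}$ dual to the Taylor coefficients. For fixed $c$ and $j$, the functions $\ell_{c,\alpha,j}$ with $|\alpha|=r_c$ are linearly independent, and there are $\binom{r_c+n-1}{n-1}\le s$ of them. So these entries take all values as the $q_{ij}$ vary.

\subsubsection{The local equations at $\sigma=0$}
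Fix $c$ and write $r=r_c$. At $\sigma_c=0$, the equations \eqref{eq:local} read
\begin{equation}\label{eq:local0}
\sum_{i=1}^{N_r}\theta_iy_i^\alpha q_i=\begin{cases}q_0&\text{if }\alpha=0,\\0&\text{if }0<|\alpha|<r,\\ \xi_{c,\alpha}&\text{if }|\alpha|=r.\end{cases}
\end{equation}
This is a system of the form \eqref{eq:system}, untwisted and written in an affine chart. Suppose we specialize $q_0$ to $\eps_0$, specialize $\xi_{c,\alpha}$ to $\eps_k$ when $y^\alpha$ is the $r$th power of the $k$th coordinate, and set the other $\xi_{c,\alpha}$ to zero. The result is the Veronese system of degree $r$. By Proposition \ref{prop:gale}, (P1) and (P2), the system \eqref{eq:local0} has at least $r^n\nu(n,r)$ good solutions for general $q_0,\dots,q_{N_r}$.

We also need the moments of the next order. Let $\ell_1,\dots,\ell_{N_r}$ be the Lagrange basis of the polynomials of degree at most $r$ for the unisolvent points $y_1,\dots,y_{N_r}$. For $|\alpha|=r+1$, put $\omega_\alpha(y)=\sum_i\ell_i(0)y_i^\alpha$. Solving \eqref{eq:local0} for the vectors $\theta_iq_i$ gives
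\[
\mu_{c,\alpha}=\omega_\alpha(y)\,q_0+(\text{a function of $y$ and $\xi$})\qquad(|\alpha|=r+1).
\]
The tensor $\omega(y)\in\Sym^{r+1}\C^n$ is nonzero for general $y$, because $0,y_1,\dots,y_{N_r}$ impose independent conditions in degree $r+1$. It depends $\GL_n$-equivariantly on $y$, so its values span $\Sym^{r+1}\C^n$. Therefore, as $(q_0,y)$ varies, the functionals
\[
M_c\colon f\longmapsto\sum_{|\alpha|=r+1}\langle\mu_{c,\alpha},f_\alpha(O_c)\rangle
\]
on $\cU$ span $J_c$. Similarly, the functionals $\omega_c\colon g\mapsto\sum_{|\alpha|=r+1}\omega_\alpha(y)g_\alpha(O_c)$ on $U$ span a space whose dimension tends to infinity with $e$, by (U2).

Now consider two conditions on the local solutions of all the clusters:
\begin{enumerate}
\item[(i)] $M_1,\dots,M_T$ satisfy the conclusion of Proposition \ref{prop:anchors};
\item[(ii)] $\omega_1,\dots,\omega_T$ and the evaluations at the $s$ anchors form a basis of $U^*$.
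\end{enumerate}
Each is the nonvanishing of a multilinear form. The first form is nonzero by Proposition \ref{prop:anchors}. The second is nonzero because the $\omega_c$ can be chosen independent, and general points complete any independent subset of $U^*$ to a basis. By the spanning statements above, both conditions hold when the pairs $(q_0,y)$ of the clusters are jointly general.

Choose general vectors $q_i$ for all the points other than the anchors. By the dimension count in (P2), conditions (i) and (ii) then hold for every division into clusters and every choice of good solutions of the systems \eqref{eq:local0}. Each such choice gives a solution of \eqref{eq:local} and \eqref{eq:global} with $\sigma=0$ and $F=F^0$.

\subsubsection{The Jacobian}
At $\sigma=0$, the derivatives of \eqref{eq:global} with respect to $(y,\theta)$ vanish. The derivative of \eqref{eq:local} with respect to $(y,\theta)$ is invertible, because the local solutions are good. The derivatives of \eqref{eq:global} with respect to $\xi$ vanish on $\cU$ and give a basis of $(E^0)^*$. So the Jacobian is block triangular. Its remaining diagonal block consists of the restrictions to $\cU$ of the derivatives of \eqref{eq:global} with respect to the anchors, the $\sigma_c$ and the $O_c$.

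The unknowns $(x_i,\lambda_i)$ of an anchor contribute $B(x_i,q_i)$, and $\sigma_c$ contributes $M_c$. Moving the points $O_c$ in the direction $v\in\Theta$ contributes
\[
f=(m_jg_j)_j\ \longmapsto\ \sum_c\sum_{|\alpha|\le r_c}\langle\xi_{c,\alpha},(\partial_{v_c}f)_\alpha(O_c)\rangle .
\]
Since $g_j$ vanishes on $Z$, the function $\partial_{v_c}f$ has the same $r_c$-jet at $O_c$ as the element $(m_jh^v_j(g_j))_j$ of $E^0$. Since $F^0$ vanishes on $E^0$, this contribution equals $-A(v)$. By (i), the block is invertible.

\subsubsection{Lifting and counting}
By the implicit function theorem, each of our solutions extends holomorphically to all $F\in\cF$ near $F^0$. Because $\cF\cong\cU^*$, the invertibility of the last block shows that the anchors, the $\sigma_c$ and the $O_c$ are local coordinates on $\cF$. In particular, all $\sigma_c$ are nonzero for general $F\in\cF$ near $F^0$. For such $F$ we obtain solutions of the twisted system with invertible Jacobian.

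These solutions are unisolvent. Indeed, as $F\to F^0$, the span in $V_e^*$ of the evaluations at the points of cluster $c$ tends to the span of the $r_c$-jets at $O_c$ and the functional $\omega_c$. By (ii), these limits and the anchors together span $V_e^*$.

Different divisions into clusters give different solutions, since the points of cluster $c$ lie near $O_c$. For a fixed division, the substitution \eqref{eq:substitution} identifies at most $\prod_cr_c$ of our solutions with one another. So for one choice of $(q,F)$ there are at least
\[
\frac{(N_{e-1}+T)!}{\prod_c(N_{r_c}+1)!}\ \prod_cr_c^{\,n-1}\nu(n,r_c)
\]
good solutions. The theorem follows from (P1).\qed

\section{The growth constant}\label{sec:limit}

Fix $n\ge2$, and put
\[
a(d)=\frac1{N_d}\log\frac{\nu(n,d)}{N_d!}.
\]
This is finite by Proposition \ref{prop:peel} and bounded above by Corollary \ref{cor:bezout}.

\begin{proposition}\label{prop:limit}
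The sequence $a(d)$ converges to a real number.
\end{proposition}

\begin{proof}
We use Theorem \ref{thm:recursion} for $\rho=2$ and $\rho=3$, and write $C$ for constants depending only on $n$. Since $N_d-N_f=O(d^{n-1})$, taking logarithms gives, for large $d$,
\[
a(d)\ge\sum_c\frac{N_{r_c}}{N_d}\,a(r_c)-C\,\frac{\log d}{d}.
\]
The coefficients on the right have sum at most $1$, and $r_c\le d/2$. The errors $C(\log d)/d$ are summable along geometrically growing sequences, so iteration shows that $a$ is bounded below. Now that $a$ is bounded, we may normalize the coefficients:
\begin{equation}\label{eq:average}
a(d)\ge\sum_cw_c\,a(r_c)-C\,\frac{\log d}{d},\qquad w_c=\frac{N_{r_c}}{N_f}.
\end{equation}
Here $\sum_cw_c=1$, and $w_c\ge1/(2T)$ for large $d$. Let $\alpha=\liminf a(d)$, and suppose that $\limsup a(d)>\alpha$.

We first claim that for every $L$ there are $\epsilon>0$ and arbitrarily large $R$ such that $a\ge\alpha+\epsilon$ at all integers in $[R,R+L]$. For $L=0$ this is our assumption. Suppose $a\ge\alpha+\epsilon$ on a set $I$ of consecutive large integers. The integers $d$ with $\lfloor(d-n-2)/2\rfloor\in I$ are consecutive, and there are $2|I|$ of them. For such $d$, apply \eqref{eq:average} with $\rho=2$. We have $r_1\in I$, while $a(r_c)\ge\alpha-o(1)$ for every $c$. Hence $a(d)\ge\alpha+\epsilon/2^{n+2}$, once the elements of $I$ are large enough. The claim follows by induction.

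Put $b=2n+2$. By \eqref{eq:r}, the $r_c$ in \eqref{eq:average} lie in $[d/\rho-b,\,d/\rho]$. Apply the claim with $L=2b+1$. Let $k=2^i3^j$, and let $d$ be an integer with
\begin{equation}\label{eq:window}
k(R+2b)\le d\le k(R+2b+1).
\end{equation}
Apply \eqref{eq:average} repeatedly, $i$ times with $\rho=2$ and $j$ times with $\rho=3$. All the degrees reached at the end lie in $[d/k-2b,\,d/k]$, which is contained in $[R,R+L]$. Each step at least halves the degree, so the total error is $O((\log R)/R)$, independently of $k$. Fixing a sufficiently large $R$, we get $a(d)\ge\alpha+\epsilon/2$.

The ratio of consecutive integers of the form $2^i3^j$ tends to $1$, because $\log3/\log2$ is irrational. So every sufficiently large $d$ satisfies \eqref{eq:window} for some $k$. This gives $\liminf a(d)\ge\alpha+\epsilon/2$, a contradiction.
\end{proof}

The constant in Theorem \ref{thm:main} is $\kappa_n=\exp(\lim_d a(d))$.

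\section{Further Questions}\label{sec:questions}

Our argument shows that $\kappa_n$ exists, but gives no practical way to compute it.

\begin{question}
What is $\kappa_2$? Are the constants $\kappa_n$ at least $1$?
\end{question}

The clusters in Section \ref{sec:clusters} see only the local geometry of $\bp^n$. This suggests that $\kappa_n$ may depend on nothing but the dimension.

\begin{question}
Let $X$ be a smooth projective $n$-fold with an ample line bundle $L$, and put $N=h^0(X,L^d)$. Count the projective transforms of $X\subset\bp^{N-1}$ which contain $N+n+1$ general points and meet a general linear space of the appropriate dimension. Is this number $N!\,(\kappa_n+o(1))^N$?
\end{question}

Theorem \ref{thm:recursion} requires $d$ to be large compared with $n$, so it says nothing about the opposite regime.

\begin{question}
For fixed $d\ge3$, is $\log\nu(n,d)$ asymptotic to the B\'ezout value $nN_d\log d$ as $n\to\infty$?
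\end{question}

\appendix
\section{Fat points which fill a linear system}

Fat points supported at $\rho^n$ general points of $\bp^n$ were studied by \'Evain \cite{Eva}. We need a version with slightly unequal multiplicities. The proof is the standard method of partitioning the monomials, as in \cite{Dum,Pau}, and we include it for completeness.

\begin{lemma}\label{lem:fat}
Let $\rho\ge2$, $T=\rho^n$ and $f\ge\rho(n+1)$. There are integers $r_1,\dots,r_T$ satisfying \eqref{eq:r}, and distinct points $O_1,\dots,O_T\in\bt$, such that the map
\[
V_f\longrightarrow\bigoplus_c\mathcal O_{O_c}/\mathfrak m_{O_c}^{r_c+1}
\]
is an isomorphism.
\end{lemma}

\begin{proof}
Consider the real simplex $\{u\in\mathbb R_{\ge0}^{n+1}:\sum u_k=\rho\}$. The hyperplanes $u_k+\dots+u_l\in\mathbb Z$, for $1\le k\le l\le n$, cut it into $T$ unimodular simplices. These are the domains of linearity of a convex function, namely the sum of the distances to those hyperplanes that meet the simplex.

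Choose a general $\eta\in\mathbb R^{n+1}_{>0}$ with $|\eta|=\sum_k\eta_k<1$ and $\eta_0>(1-1/\rho)|\eta|$. Dilate the subdivision by the factor $\ell=(f+|\eta|)/\rho$. An integer vector $u$ with sum $f$ lies in $\Delta_f$ exactly when $u+\eta$ lies in the dilated simplex. In that case $u+\eta$ is interior to exactly one cell. Let $\Gamma_c$ be the set of $u\in\Delta_f$ belonging in this way to cell $c$.

In the coordinates $u_1,\dots,u_n$, the set $\Gamma_c$ is defined by inequalities $L_a(u)\ge\beta_a$ for $0\le a\le n$. Here the $L_a$ are integral linear forms with sum zero, any $n$ of which are a basis of the dual lattice, and $\sum_a\beta_a=-\ell$. So $\Gamma_c$ is affinely equivalent over $\mathbb Z$ to $\Delta_{r_c}$, where $r_c=-\sum_a\lceil\beta_a\rceil$. This gives $f/\rho-n-1<r_c\le f/\rho$ and $\sum_cN_{r_c}=N_f$. The cell at the $0$th vertex is cut out by $u_0+\eta_0\ge(\rho-1)\ell$. By the choice of $\eta$, it has $r_c=\lfloor f/\rho\rfloor$, and we number it first.

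Write the dilated convex function, evaluated at $u+\eta$, as $\psi(u)=\max_c(b_c+w_c\cdot u)$, with one affine function for each cell. For small real $t>0$, let $O_c=(t^{-w_{c,1}},\dots,t^{-w_{c,n}})$. The functionals on $r_c$-jets at $O_c$ are the maps $x^u\mapsto P(u)\,t^{-w_c\cdot u}$, where $P$ is a polynomial of degree at most $r_c$. Multiply these by $t^{-b_c}$, and multiply the monomial $x^u$ by $t^{\psi(u)}$. As $t\to0$, the matrix of our map tends to a block diagonal matrix. Its $c$th block evaluates the polynomials of degree at most $r_c$ on $\Gamma_c$. This block is invertible, because the lattice points of a standard simplex of side $r$ are unisolvent in degree $r$.
\end{proof}

\end{document}
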